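\documentclass[11pt,a4paper]{amsart}
\usepackage[textwidth=158mm,textheight=243mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\title[Complete entropy contraction beyond Lorentzian laws]
{Complete entropy contraction for fractionally log-concave and
interacting Lorentzian laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
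\begin{document}
\begin{abstract}
We extend complete entropy contraction under particle deletion from
Lorentzian laws to all fractionally log-concave laws. For an
$\alpha$-fractionally log-concave law on $r$-sets, keeping one particle
contracts matrix entropy by $2/(\alpha r)$, at every positive field and
in every matrix dimension. At every retained level, the complete
entropy gap is at least the square of the scalar bound of Anari, Jain,
Koehler, Pham and Vuong. The class of laws and the range of levels are
optimal. We do not know whether the square can be removed.

For a Lorentzian law with a quadratic interaction of strength
$\beta<1$, we prove the complete gap $(1-\beta)(1-\ell/r)$ at level
$\ell$. This contains Ercan's sharp theorem as the case $\beta=0$, and
it matches the known scalar constant for high-temperature Ising models.
Matrix Chernoff, Bernstein and nonlinear subgaussian bounds follow.
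\end{abstract}
\maketitle

\section{Introduction}

Particle deletion contracts matrix entropy far outside the Lorentzian
class. For every homogeneous law on subsets, a scalar one-particle
contraction that holds at all positive fields implies a matrix
contraction in every dimension, with at most twice the coefficient.
For Lorentzian laws with a weak quadratic interaction, the passage from
scalars to matrices costs nothing in the bound.

Both results come from varying the reference law while the matrix
function stays fixed. Section~\ref{sec:principle} turns this variation
into a maximum principle, and Section~\ref{sec:flc} applies it to
deletion. Section~\ref{sec:interaction} treats interactions.
The concentration bounds are in Section~\ref{sec:concentration}.

\subsection{Complete contraction}
Let $f(z)=\sum_{|x|=r}a_xz^x$ be a nonzero homogeneous polynomial of
degree $r\ge1$ in $n$ variables, with nonnegative coefficients.
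A field $\lambda\in(0,\infty)^n$ defines the law
\[
 \mu_\lambda(x)=\frac{a_x\lambda^x}{f(\lambda)},
\]
where $x_i$ counts the particles with label $i$. If $f$ is multiaffine,
we identify $x$ with an $r$-set $S$. Let $Y_\ell$ record $\ell$ of the
$r$ particles, chosen uniformly. For a function $F$ with values in the
positive semidefinite $d\times d$ matrices, put
$\Phi(A)=\Tr A\log A$ and
\[
 \cH_\mu(F)=\E_\mu\Phi(F)-\Phi(\E_\mu F),\qquad
 H_\ell=\E\,\Phi\bigl(\E[F\mid Y_\ell]\bigr)-\Phi(\E F).
\]
Thus $H_0=0$ and $H_r=\cH_\mu(F)$. A bound is \emph{complete} if it
holds for every $d$. Ercan \cite[Theorem 1.1]{Ercan} proved that, when
$f$ is Lorentzian \cite{BH},
\begin{equation}\label{eq:lorentzian}
 H_\ell\le\frac\ell r\,H_r
\end{equation}
for every field, every level and every $d$. The scalar subset case is
due to Cryan--Guo--Mousa \cite{CGM}.

For $0<\alpha\le1$, a multiaffine $f$ is
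\emph{$\alpha$-fractionally log-concave} if
$\log f(z_1^\alpha,\dots,z_n^\alpha)$ is concave on the positive orthant
\cite{AASV}. The case $\alpha=1$ is the Lorentzian one. Call $f$
\emph{partite} if the labels are divided into $r$ sites and every
supported set has one label at each site. Spin systems have this form.
Put
\[
 \kappa_\ell=\prod_{k=r-\ell+1}^{r}\Bigl(1-\frac1{\alpha k}\Bigr)_+ .
\]

\begin{theorem}[Complete contraction for fractionally log-concave laws]
\label{thm:flc}
Let $f$ be $\alpha$-fractionally log-concave. For every positive field,
every $0\le\ell\le r$ and every positive semidefinite matrix function,
\begin{equation}\label{eq:flc}
 H_\ell\le(1-\kappa_\ell^2)H_r .
\end{equation}
In particular $H_1\le\frac2{\alpha r}H_r$. If $f$ is partite and
$\ell<r$, then $\kappa_\ell^2$ may be replaced by
$\frac r{r-\ell}\kappa_\ell^2$, and
$H_1\le\frac1r\bigl(\frac2\alpha-1\bigr)H_r$.
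\end{theorem}

No lower bound on the marginals is assumed. For $\ell\ge1$ the
contraction is strict exactly when $r-\ell\ge\lfloor1/\alpha\rfloor$.
Outside this range even scalar contraction fails for the class
(Proposition~\ref{prop:range}). Examples include the monomer sets of
monomer--dimer systems, and determinantal processes whose kernel has
positive semidefinite symmetric part. Both are partite with
$\alpha=1/2$; see \cite{AASV} and \cite[Section 1.1]{AJKPV}.

Anari--Jain--Koehler--Pham--Vuong proved the scalar inequality, without
the square \cite[Theorems 4 and 5]{AJKPV}. Their proof uses the fact
that entropy, at fixed marginals, is minimized by a field tilt. The
matrix minimizers have the form $\exp(K+\sum_ix_iB_i)$ with noncommuting
$B_i$, and a hypothesis on scalar fields says nothing directly about
them. Ercan's proof uses two-particle laws with a single positive
eigenvalue, a property that is lost when $\alpha<1$. We use a different
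argument. It is an infinitesimal, matrix-valued form of the localization
method of Eldan \cite{Eldan} and Chen--Eldan \cite{CE}. Its one
noncommutative input is Lieb's joint convexity theorem \cite{Lieb},
which also underlies the subadditivity of matrix entropies \cite{CT}.

\subsection{Scalar and complete coefficients}
For an arbitrary multiaffine $f$, let $\eta_{\rm sc}$ be the least
constant with $H_1\le\eta_{\rm sc}H_r$ for all positive fields and all
scalar $F\ge0$. Define $\eta_{\rm c}$ in the same way, using matrix
functions of all sizes.

\begin{theorem}[Comparison of coefficients]\label{thm:comparison}
For every homogeneous multiaffine $f$ with nonnegative coefficients,
\begin{equation}\label{eq:comparison}
 \eta_{\rm sc}\le\eta_{\rm c}\le2\eta_{\rm sc}-\eta_{\rm sc}^2 .
\end{equation}
The same inequalities hold for every channel between finite sets, when
both coefficients are required to work for all input laws.
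\end{theorem}

By \cite[Theorem 4]{AJKPV}, $\eta_{\rm sc}\le1/(\alpha r)$ holds if and
only if $f$ is $\alpha$-fractionally log-concave. The hypothesis of
Theorem~\ref{thm:flc} is therefore necessary for a complete bound at all
fields, up to a factor of two in $\alpha$. Scalar bounds do not transfer
to matrices automatically: Wang--Gohari \cite{WG} give examples in which
a matrix $\Phi$-entropy coefficient exceeds its scalar counterpart.

\subsection{Interacting Lorentzian laws}
Let $\mu^0$ be a field law of a Lorentzian polynomial $f$, with repeated
labels allowed, and suppose $x_i\le m$ on its support. For a real matrix
$J\succeq0$ put
\[
 \mu^J(x)\propto\mu^0(x)\,e^{\langle x,Jx\rangle/2},\qquad
 \beta=m\|J\| .
\]
If $f$ is multiaffine and its complement
$z_1\cdots z_nf(z_1^{-1},\dots,z_n^{-1})$ is also Lorentzian, take
instead $\beta=\|J\|/2$. This covers the product-field basis laws of all
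matroids.

\begin{theorem}[Complete contraction with an interaction]
\label{thm:interaction}
If $\beta<1$, then under $\mu^J$, for every $0\le\ell\le r$ and every
positive semidefinite matrix function,
\begin{equation}\label{eq:interaction}
 H_\ell\le\Bigl[\frac\ell r+\beta\Bigl(1-\frac\ell r\Bigr)\Bigr]H_r .
\end{equation}
\end{theorem}

At $J=0$ this is \eqref{eq:lorentzian}, which the proof uses as an
input. For an Ising model, $\beta$ can be taken to be the length of the
spectral interval of the interaction matrix
(Corollary~\ref{cor:nonlinear}). Glauber dynamics on $N$ spins then has
complete modified logarithmic Sobolev constant at least $(1-\beta)/N$.
This is the scalar bound of \cite{AJKPV,CE}, which followed the
functional inequalities of Bauerschmidt--Bodineau \cite{BB} and
Eldan--Koehler--Zeitouni \cite{EKZ}. The Curie--Weiss model shows that
the threshold $\beta=1$ cannot be raised. We follow the stochastic
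localization scheme of \cite{CE}. The new step is a differential
inequality for the covariance of $x$ with a matrix function. It replaces
their entropic stability estimate, which again relies on scalar tilts.

\subsection{Matrix concentration}
Theorem~\ref{thm:flc} gives matrix Chernoff and Bernstein bounds for
sums $\sum_{i\in S}B_i$ under every fractionally log-concave law. The
exponents are the usual ones multiplied by $\alpha/2$
(Corollary~\ref{cor:chernoff}). Kaufman--Kyng--Sold\`a \cite{KKS} proved
matrix Chernoff bounds under $\ell_\infty$-independence, an absolute
row-sum bound on influences after every pinning. Our hypothesis is
spectral instead, and is imposed at all fields.
Theorem~\ref{thm:interaction} gives subgaussian bounds for nonlinear
Hermitian observables of interacting matroids and high-temperature Ising
models. The passages from entropy to Laplace transforms are taken from
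\cite{Ercan}.

\subsection{The remaining gap}
The natural conjecture is that \eqref{eq:flc} holds with $\kappa_\ell$
in place of $\kappa_\ell^2$. We neither prove nor disprove it. The square
costs at most a factor of two in the one-particle coefficient. When
$r-\ell$ is bounded, it doubles the exponent of $r$ in the gap. In
particular, at $\alpha=1$ the bound \eqref{eq:flc} is weaker than
\eqref{eq:lorentzian}; it is Theorem~\ref{thm:interaction} that contains
the Lorentzian theorem with its constant. Remark~\ref{rem:square} shows
where the square enters.

\section{A maximum principle for matrix entropy}\label{sec:principle}

We regard entropy and conditional entropy as functions of the reference
law. Their second variations are squared covariances. A scalar variance
bound compares the two, and this rules out a negative minimum of the
entropy deficit.

Throughout the paper we may assume that $F$ is positive definite.
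The general case follows by adding $\varepsilon I$ and letting
$\varepsilon\downarrow0$.

\subsection{The entropy metric and two second variations}
For $A\succ0$ and Hermitian $U,V$, put
\[
 \langle U,V\rangle_A
 =\int_0^\infty\Tr\bigl[U(A+tI)^{-1}V(A+tI)^{-1}\bigr]\,dt .
\]
This is a real inner product, and $\|U\|_A^2=\Phi''(A)[U,U]$.
Lieb \cite[Theorem 3]{Lieb} proved that
\begin{equation}\label{eq:lieb}
 (A,U)\longmapsto\|U\|_A^2\quad\text{is jointly convex.}
\end{equation}
The map is also homogeneous of degree one. Hence
\begin{equation}\label{eq:subadditive}
 \|U+V\|_{A+B}^2\le\|U\|_A^2+\|V\|_B^2,
 \qquad
 A\preceq cB\ \Longrightarrow\ \|U\|_A^2\ge c^{-1}\|U\|_B^2 .
\end{equation}

Fix a channel $Q(y\mid x)$ on a finite input set $\Omega$, and a positive
definite function $F$ on $\Omega$. For a law $\pi$ on $\Omega$, let
$X\sim\pi$, and let $Y$ be the output, with law $\nu$. Outputs of
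probability zero are ignored. Write
\[
 Tu(y)=\E[u(X)\mid Y=y],\qquad T^*g(x)=\sum_yQ(y\mid x)g(y),
 \qquad M=\E_\pi F,\qquad G=TF .
\]
The operators $T$ and $T^*$ are adjoint between $L^2(\pi)$ and
$L^2(\nu)$. The conditional entropy is
\[
 \cK_\pi(F)=\cH_\pi(F)-\cH_\nu(G)
 =\E_\pi\Phi(F)-\sum_y\nu(y)\Phi(G_y)\ge0 .
\]
Both $\nu(y)$ and $\nu(y)G_y$ are linear in $\pi$, and the perspective of
a convex function is convex. So $\cK_\pi(F)$ is concave in $\pi$.
It is continuous on the closed simplex, since $G_y$ stays in the convex
hull of the values of $F$.

For a real function $\xi$ on $\Omega$ and a functional $\Theta$ of the
law, define
\[
 \partial_\xi^2\Theta(\pi)=\frac{d^2}{dt^2}\Big|_{t=0}
 \Theta\bigl((1+t(\xi-\E_\pi\xi))\pi\bigr).
\]

\begin{lemma}[Second variations]\label{lem:variation}
With $F$ held fixed,
\[
 \partial_\xi^2\cH=-\|\Cov_\pi(\xi,F)\|_M^2,\qquad
 \partial_\xi^2\cK=-\E\,\|\Cov(\xi,F\mid Y)\|_{G_Y}^2 .
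\]
\end{lemma}
\begin{proof}
Assume $\E_\pi\xi=0$, and put $a_y=T\xi(y)$ and
$c_y=\Cov(\xi,F\mid Y=y)$. Under $(1+t\xi)\pi$, the output $y$ has
probability $\nu(y)(1+ta_y)$, and the conditional mean of $F$ is
$G_y+tc_y/(1+ta_y)$. Taylor expansion gives
\[
 (1+ta_y)\,\Phi\Bigl(G_y+\frac{tc_y}{1+ta_y}\Bigr)
 =(1+ta_y)\Phi(G_y)+t\,\Phi'(G_y)[c_y]
   +\frac{t^2}2\|c_y\|_{G_y}^2+O(t^3).
\]
The mean of $\Phi(F)$ is affine in $t$, so the formula for $\cK$
follows. The formula for $\cH$ is the case of a constant output.
\end{proof}

\subsection{From variance to complete entropy}
For an output $y$ with $\nu(y)>0$, put
$\xi_y(x)=Q(y\mid x)/\nu(y)-1$. By Bayes' formula, every function $U$ of
the input satisfies
\begin{equation}\label{eq:bayes}
 \E_\pi[\xi_yU]=TU(y)-\E_\pi U .
\end{equation}

\begin{theorem}[Maximum principle]\label{thm:principle}
Let $\cM$ be a compact set of laws on $\Omega$, and let $0\le\eta\le1$.
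Assume that every $\pi\in\cM$ has the following properties.
\begin{enumerate}
\item $\Var_\pi(T^*g)\le\eta\,\E_\nu g^2$ for every real $g$.
\item If $\nu(y)>0$, then $(1+t\xi_y)\pi\in\cM$ for all small $|t|$.
\end{enumerate}
Then, for every $\pi\in\cM$ and in every matrix dimension,
\[
 \cK_\pi(F)\ge(1-\eta)^2\,\cH_\pi(F).
\]
Suppose also that $Y=(\mathsf I,\omega_{\mathsf I}(X))$, where
$\omega_1,\dots,\omega_k$ are functions on $\Omega$ and $\mathsf I$ is
uniform on $\{1,\dots,k\}$ and independent of $X$. If $k\ge2$ and
$\eta\ge1/k$, the constant may be multiplied by $k/(k-1)$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the asserted constant. In both cases $\Gamma\le1$, and
we may assume $\Gamma>0$. For $\pi\in\cM$ put
\[
 Z_y=G_y-M,\qquad \chi=\sum_y\nu(y)\|Z_y\|_M^2 .
\]

\emph{The variation of entropy.}
By \eqref{eq:bayes}, $\Cov_\pi(\xi_y,F)=Z_y$. Lemma~\ref{lem:variation}
gives
\begin{equation}\label{eq:variation-H}
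 \sum_y\nu(y)\,\partial_{\xi_y}^2\cH=-\chi .
\end{equation}

\emph{The variation of conditional entropy.}
Fix $y$ and put $c_Y=\Cov(\xi_y,F\mid Y)$. Its mean is
\[
 \E c_Y=\E\bigl[\xi_y(X)(F(X)-G_Y)\bigr]
 =\E_\pi\bigl[\xi_y(F-T^*G)\bigr]=\bigl((I-TT^*)Z\bigr)_y .
\]
The last step uses \eqref{eq:bayes} and the fact that $TT^*$ fixes
constants. Since $\E G_Y=M$, Jensen's inequality and \eqref{eq:lieb} give
\begin{equation}\label{eq:jensen}
 \E\|c_Y\|_{G_Y}^2\ge\bigl\|\bigl((I-TT^*)Z\bigr)_y\bigr\|_M^2 .
\end{equation}
In the second setting, let $y=(v,a)$. Then $\xi_y$ is a function of
$\omega_v(X)$, so $c_Y=0$ on $\{\mathsf I=v\}$. Conditionally on
$\mathsf I\ne v$, the mean of $G_Y$ is still $M$, and the mean of $c_Y$
is $\frac k{k-1}\E c_Y$. Jensen's inequality on this event, which has
probability $(k-1)/k$, improves \eqref{eq:jensen} by the factor
$k/(k-1)$.

The right side of \eqref{eq:jensen} involves only the fixed inner product
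at $M$. Expand $Z$ in an orthonormal basis for it. Each coefficient is a
centered real function of $y$. On centered functions, $TT^*$ is
self-adjoint with spectrum in $[0,\eta]$, by (1). Therefore
\[
 \sum_y\nu(y)\bigl\|\bigl((I-TT^*)Z\bigr)_y\bigr\|_M^2
 \ge(1-\eta)^2\chi .
\]
By Lemma~\ref{lem:variation}, in both settings,
\begin{equation}\label{eq:variation-K}
 \sum_y\nu(y)\,\partial_{\xi_y}^2\cK\le-\Gamma\chi .
\end{equation}

\emph{The minimum.}
Fix $0\le\gamma<\Gamma$. The continuous function
$\Theta(\pi)=\cK_\pi(F)-\gamma\cH_\pi(F)$ attains its minimum over $\cM$
at some $\pi$. By (2), every $\partial_{\xi_y}^2\Theta(\pi)$ is
nonnegative. Equations \eqref{eq:variation-H} and \eqref{eq:variation-K}
now give
\[
 0\le\sum_y\nu(y)\,\partial_{\xi_y}^2\Theta(\pi)\le-(\Gamma-\gamma)\chi .
\]
Thus $\chi=0$, so $G_y=M$ for every output and $\cK_\pi(F)=\cH_\pi(F)$.
The minimum of $\Theta$ equals $(1-\gamma)\cH_\pi(F)\ge0$.
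Let $\gamma\uparrow\Gamma$.
\end{proof}

\begin{remark}[Other entropies]
The proof uses only smoothness of $\Phi$, positivity of its Hessian and
\eqref{eq:lieb}. These also hold for $\Phi(A)=\Tr A^p$, $1<p\le2$
\cite{CT}. Theorems~\ref{thm:principle} and~\ref{thm:flc} therefore hold
for the matrix power entropies, with the same constants.
\end{remark}

\begin{remark}[The source of the square]\label{rem:square}
The local comparison \eqref{eq:variation-K} cannot be improved in
general. Take a binary symmetric channel with correlation $\rho$, a
uniform input $\sigma\in\{\pm1\}$, and $F=1+\varepsilon\sigma$. Then
$\eta=\rho^2$ and $\Cov(\sigma,F\mid Y)=\varepsilon(1-\eta)$. The ratio
of the two second variations tends to $(1-\eta)^2$ as $\varepsilon\to0$.
Removing the square would require more than this pointwise comparison.
\end{remark}

\section{Fractionally log-concave laws}\label{sec:flc}

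When one particle is kept, the perturbations in
Theorem~\ref{thm:principle} are changes of a single field coordinate.
The variance hypothesis is then fractional log-concavity. Higher levels
follow by conditioning on the particles already kept, as in the scalar
argument of \cite{AJKPV}.

Write $p_i=\E x_i$. At the field $\lambda_i=z_i^\alpha$, differentiation
gives
\[
 z_iz_j\,\partial_i\partial_j\log f(z_1^\alpha,\dots,z_n^\alpha)
 =\alpha^2\Cov(x_i,x_j)-\alpha p_i\mathbf 1_{i=j}.
\]
So, as observed in \cite{AASV}, $f$ is $\alpha$-fractionally log-concave
exactly when
\begin{equation}\label{eq:covariance}
 \Cov(x)\preceq\alpha^{-1}\diag(p)\qquad\text{at every positive field.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flc}]
\emph{One particle.}
Let $\Omega$ be the support of $f$, and let $\cM$ be the closure of
$\{\mu_\lambda:\lambda>0\}$ in the simplex on $\Omega$. The channel is
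$Q(i\mid x)=x_i/r$, so $\nu(i)=p_i/r$ and $\xi_i=x_i/p_i-1$.
Because $x_i\in\{0,1\}$, multiplication by $1+t\xi_i$ applies a positive
field to coordinate $i$ when $|t|$ is small. Applying a fixed positive
field is a continuous map of the simplex that preserves
$\{\mu_\lambda\}$. It therefore preserves $\cM$, which proves hypothesis
(2) of Theorem~\ref{thm:principle}.

Inequality \eqref{eq:covariance} passes to $\cM$ by continuity. Hence
\[
 \Var(T^*g)=\frac1{r^2}\Var\Bigl(\sum_ig_ix_i\Bigr)
 \le\frac1{\alpha r^2}\sum_ip_ig_i^2=\frac1{\alpha r}\,\E_\nu g^2 .
\]
Hypothesis (1) is always true with $\eta=1$, so it holds with
$\eta=\min\{1,1/(\alpha r)\}$. We obtain
\begin{equation}\label{eq:one-particle}
 H_r-H_1\ge\Bigl(1-\frac1{\alpha r}\Bigr)_+^2H_r .
\end{equation}
If $f$ is partite and $r\ge2$, the channel selects a uniform site and
reports its label. Since $\eta\ge1/r$, the right side may be multiplied
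by $r/(r-1)$.

\emph{Links.}
Let $R$ be a subset of a supported set, with $|R|=j<r$. Given
$R\subseteq S$, the set $S\setminus R$ has a field law of the polynomial
$\partial^Rf$, of degree $r-j$. Send $\lambda_i\to\infty$ for $i\in R$ in
\eqref{eq:covariance} and restrict to the other coordinates. This shows
that $\partial^Rf$ is $\alpha$-fractionally log-concave. It is partite if
$f$ is.

\emph{All levels.}
Order the particles uniformly and let $Y_j$ be the set of the first $j$.
Given $Y_j=R$, the law of $S$ is $\mu(\,\cdot\mid R\subseteq S)$, and the
next particle is uniform in $S\setminus R$. The entropy of $F$ in this
link averages to $H_r-H_j$. Its conditional entropy, given the next
particle, averages to $H_r-H_{j+1}$. Applying \eqref{eq:one-particle} in
every link gives
\[
 H_r-H_{j+1}\ge\Bigl(1-\frac1{\alpha(r-j)}\Bigr)_+^2(H_r-H_j).
\]
Iteration over $0\le j<\ell$ proves \eqref{eq:flc}. In the partite case
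the additional factors $(r-j)/(r-j-1)$ have product $r/(r-\ell)$.

Finally, $1-(1-u)_+^2\le2u$ for $u\ge0$ gives the bound on $H_1$. For the
partite bound put $C=1/\alpha$. If $C\ge r$, then $2C-1\ge r$ and there
is nothing to prove. Otherwise
\[
 r-\frac{(r-C)^2}{r-1}=\frac{(2C-1)r-C^2}{r-1}\le2C-1,
\]
because $C^2\ge2C-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The first inequality is the case $d=1$. For the second, apply the scalar
bound to $1+\varepsilon u$ with $u$ centered, and let $\varepsilon\to0$.
This gives $\|Tu\|_2^2\le\eta_{\rm sc}\|u\|_2^2$. The adjoint has the
same norm on centered functions, so hypothesis (1) of
Theorem~\ref{thm:principle} holds at every positive field with
$\eta=\eta_{\rm sc}$. Both sides of (1) are continuous in $\pi$, so it
holds on the set $\cM$ of the preceding proof. Hypothesis (2) was checked
there without using log-concavity. Thus
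$1-\eta_{\rm c}\ge(1-\eta_{\rm sc})^2$. For a general channel, take $\cM$
to be the whole simplex.
\end{proof}

The next example is a variant of the block construction in
\cite[Remark 6]{AJKPV}.

\begin{proposition}[The range of levels is optimal]\label{prop:range}
Let $\alpha\ge1/r$ and $c=\lfloor1/\alpha\rfloor$. There is a partite
$\alpha$-fractionally log-concave law for which every $F$ satisfies
\[
 H_r-H_\ell=\frac{\binom{r-c}\ell}{\binom r\ell}\,H_r,
\]
with $H_r>0$ for nonconstant $F$. This gap is zero when $r-\ell<c$, and
it equals $\kappa_\ell$ when $1/\alpha$ is an integer.
\end{proposition}
\begin{proof}
Take $f=(z_1\cdots z_c+w_1\cdots w_c)\,y_1\cdots y_{r-c}$. At any field,
let $q$ be the probability of the first monomial. Given real weights $g$,
let $a$ and $b$ be their sums over the $z$-labels and the $w$-labels.
Then
\[
 \Var\Bigl(\sum_ig_ix_i\Bigr)=q(1-q)(a-b)^2\le qa^2+(1-q)b^2
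 \le c\sum_ip_ig_i^2,
\]
which proves \eqref{eq:covariance}. If all retained particles are
$y$-labels, they carry no information. This has probability
$\binom{r-c}\ell/\binom r\ell$ under both configurations. Otherwise they
determine the configuration. The formula follows, and
$\binom{r-c}\ell/\binom r\ell=\prod_{k=r-\ell+1}^r(1-c/k)_+$.
\end{proof}

\section{Interacting Lorentzian laws}\label{sec:interaction}

A noisy observation of $J^{1/2}x$ removes the interaction and leaves a
random Lorentzian law. We bound the matrix entropy lost during the
observation by the entropy that survives at its end.

Put $\xi(x)=J^{1/2}x$. For $0\le s\le1$ and $v\in\R^n$, define
\[
 \mu_{s,v}(x)\propto\mu^0(x)\exp\Bigl(\frac s2|\xi(x)|^2
   +\langle v,x\rangle\Bigr).
\]
Then $\mu^J=\mu_{1,0}$, and each $\mu_{0,v}$ is a field law of $f$.
For any law $\pi$ on the support of $\mu^0$, with $M=\E_\pi F$, put
\[
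 \Xi(\pi)=\sum_{k=1}^n\|\Cov_\pi(\xi_k,F)\|_M^2 .
\]

\begin{lemma}[Covariance bounds]\label{lem:endpoint}
For every $v$,
\begin{equation}\label{eq:endpoint}
 \Xi(\mu_{0,v})\le2\beta\,\cH_{\mu_{0,v}}(F).
\end{equation}
If $s\beta<1$, then
\begin{equation}\label{eq:riccati}
 \Cov_{\mu_{s,v}}(\xi)\preceq\frac\beta{1-s\beta}\,I .
\end{equation}
\end{lemma}
\begin{proof}
\emph{The matrix bound.}
Work under $\mu_{0,v}$. Put $p_i=\E x_i$ and $C_i=\Cov(x_i,F)$, and omit
labels with $p_i=0$. One retained particle has law $p_i/r$, and its
conditional mean is $M+C_i/p_i$. Taylor's formula at $M$, homogeneity and
\eqref{eq:lorentzian} give
\begin{equation}\label{eq:taylor}
 \sum_i\int_0^1(1-u)\,\|C_i\|_{p_iM+uC_i}^2\,du=rH_1\le\cH(F).
\end{equation}
Now $p_iM+uC_i=\E[((1-u)p_i+ux_i)F]\preceq mM$. By
\eqref{eq:subadditive}, $\sum_i\|C_i\|_M^2\le2m\cH(F)$.

Suppose that $f$ is multiaffine with Lorentzian complement. Deterministic
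coordinates have $C_i=0$ and may be dropped. Inequality \eqref{eq:taylor}
also holds for the complementary set, with $1-p_i$ and $-C_i$ in place of
$p_i$ and $C_i$. By \eqref{eq:subadditive},
\[
 \|C_i\|_{p_iM+uC_i}^2+\|C_i\|_{(1-p_i)M-uC_i}^2\ge4\|C_i\|_M^2 .
\]
Adding the two versions of \eqref{eq:taylor} gives
$\sum_i\|C_i\|_M^2\le\cH(F)$. In either case,
\[
 \Xi=\sum_{i,j}J_{ij}\langle C_i,C_j\rangle_M
 \le\|J\|\sum_i\|C_i\|_M^2\le2\beta\,\cH(F).
\]

\emph{The scalar bound.}
Let $\Sigma=\Cov_{\mu_{0,v}}(\xi)$. Apply \eqref{eq:endpoint} to the
scalar function $1+\varepsilon\langle w,\xi-\E\xi\rangle$ and let
$\varepsilon\to0$. This gives
$|\Sigma w|^2\le\beta\langle w,\Sigma w\rangle$ for every $w$. Hence
$\Sigma\preceq\beta I$, which is \eqref{eq:riccati} at $s=0$.

For $s>0$ we use the Gaussian decomposition of \cite{BB}. Let
$x\sim\mu_{s,v}$, let $g$ be an independent standard Gaussian vector, and
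put $\zeta=\xi(x)+g/\sqrt s$. The density of $\zeta$ is proportional to
\[
 e^{-s|\zeta|^2/2}\sum_x\mu^0(x)\,
 e^{\langle v,x\rangle+s\langle\zeta,\xi(x)\rangle}.
\]
By the case $s=0$, its negative logarithm has Hessian at least
$s(1-s\beta)I$. The Brascamp--Lieb variance inequality
\cite[Theorem 4.1]{BL} gives
$\Cov(\zeta)\preceq[s(1-s\beta)]^{-1}I$. Subtracting $s^{-1}I$ proves
\eqref{eq:riccati}.
\end{proof}

The next statement accepts any covariance bound along the interpolation.
It does not require $\beta<1$.

\begin{proposition}[Conservation of matrix entropy]\label{prop:conservation}
Let $c:[0,1]\to[0,\infty)$ be continuous, and suppose that
$\Cov_{\mu_{s,v}}(\xi)\preceq c(s)I$ for all $s$ and $v$. Put
\[
 \Lambda=1+\beta\int_0^1\exp\Bigl(2\int_0^sc(u)\,du\Bigr)ds .
\]
Then, under $\mu^J$ and in every matrix dimension,
$H_r-H_\ell\ge\Lambda^{-1}(1-\ell/r)H_r$.
\end{proposition}
\begin{proof}
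\emph{The localization.}
Draw $X\sim\mu^J$, and observe $y_t=t\xi(X)+W_t$ for $0\le t\le1$, where
$W$ is an independent standard Brownian motion in $\R^n$. By Bayes'
formula, the conditional law of $X$ at time $t$ is
$\pi_t=\mu_{1-t,\,J^{1/2}y_t}$. This is stochastic localization
\cite{Eldan,CE}, in the filtering form of \cite{EM}. It is a martingale
and satisfies
\[
 d\pi_t(x)=\pi_t(x)\,\langle\xi(x)-\E_{\pi_t}\xi,\,d\widetilde W_t\rangle
\]
for a Brownian motion $\widetilde W$. If $\Theta$ is smooth on the closed
simplex, It\^o's formula gives
\begin{equation}\label{eq:ito}
 \frac d{dt}\E\,\Theta(\pi_t)
 =\frac12\sum_j\E\,\partial_{\xi_j}^2\Theta(\pi_t).
\end{equation}
Both $\cH$ and $\Xi$ are smooth, because $M$ ranges over a compact set of
positive definite matrices. Put $h(t)=\E\,\cH_{\pi_t}(F)$ and
$e(t)=\E\,\Xi(\pi_t)$. Lemma~\ref{lem:variation} gives $h'=-e/2$.

\emph{The second variation of the covariance.}
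Fix $\pi$, and put $\bar\xi=\xi-\E_\pi\xi$, $\Sigma=\Cov_\pi(\xi)$ and
$U_k=\Cov_\pi(\xi_k,F)$. Under the law $(1+u\bar\xi_j)\pi$, the mean of
$F$ is $M+uU_j$. The covariance of $\xi_k$ with $F$ is
\[
 U_k+u\bigl(\E_\pi[\bar\xi_k\bar\xi_jF]-\Sigma_{kj}M\bigr)
   -u^2\Sigma_{kj}U_j .
\]
Differentiate its squared norm twice at $u=0$. The affine motion of the
mean and the covariance contributes a nonnegative amount, by
\eqref{eq:lieb}. The quadratic term contributes
$-4\Sigma_{kj}\langle U_k,U_j\rangle_M$. Summing over $j$ and $k$,
\[
 \sum_j\partial_{\xi_j}^2\Xi(\pi)
 \ge-4\sum_{j,k}\Sigma_{kj}\langle U_k,U_j\rangle_M
 \ge-4\|\Sigma\|\,\Xi(\pi).
\]
Hence \eqref{eq:ito} gives $e'(t)\ge-2c(1-t)e(t)$.

\emph{Integration from the final time.}
The law $\pi_1$ is Lorentzian, so $e(1)\le2\beta h(1)$ by
\eqref{eq:endpoint}. Gr\"onwall's inequality gives
\[
 e(t)\le2\beta h(1)\exp\Bigl(2\int_0^{1-t}c(u)\,du\Bigr).
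\]
Therefore $h(0)=h(1)+\frac12\int_0^1e(t)\,dt\le\Lambda h(1)$.

Let $\cK$ be the conditional entropy for deletion to level $\ell$. It is
concave in the law, and $\E\pi_1=\mu^J$. Applying \eqref{eq:lorentzian}
to $\pi_1$, we find
\[
 H_r-H_\ell=\cK_{\mu^J}(F)\ge\E\,\cK_{\pi_1}(F)
 \ge\Bigl(1-\frac\ell r\Bigr)h(1)
 \ge\Lambda^{-1}\Bigl(1-\frac\ell r\Bigr)H_r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interaction}]
By \eqref{eq:riccati} we may take $c(s)=\beta/(1-s\beta)$. Then
\[
 \Lambda=1+\beta\int_0^1\frac{ds}{(1-s\beta)^2}=\frac1{1-\beta}.
\]
Proposition~\ref{prop:conservation} gives
$H_r-H_\ell\ge(1-\beta)(1-\ell/r)H_r$, which is \eqref{eq:interaction}.
\end{proof}

\section{Matrix concentration}\label{sec:concentration}

The one-particle bound controls sums of matrices. The bound at level
$r-1$ controls arbitrary observables with small exchange differences.

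\subsection{Sums under fractionally log-concave laws}
We use the following entropy--trace duality
\cite[Theorem 4.1]{Ercan}. Let $Q$ be a channel with input law $\mu$ and
output law $\nu$. Suppose that $c\ge1$ and
$\cH_\nu(TF)\le c^{-1}\cH_\mu(F)$ for all $F\succeq0$. Then, for all
$A_y\succ0$ and every Hermitian $K$,
\begin{equation}\label{eq:duality}
 \E_\mu\Tr\exp\bigl(K+c\,T^*(\log A)\bigr)
 \le\Tr\exp\bigl(K+c\log\E_\nu A\bigr).
\end{equation}

\begin{corollary}[Matrix Chernoff and Bernstein bounds]\label{cor:chernoff}
Let $S$ have an $\alpha$-fractionally log-concave law, and put
$p_i=\Pr(i\in S)$. Set $L=2/\alpha$, or $L=2/\alpha-1$ if the law is
partite. For Hermitian $d\times d$ matrices $B_i$, put
$B=\sum_{i\in S}B_i$. Then, for every Hermitian $K$ and real $\theta$,
\begin{equation}\label{eq:laplace}
 \E\Tr e^{K+\theta B}
 \le\Tr\exp\Bigl(K+\frac1L\sum_ip_i\bigl(e^{\theta LB_i}-I\bigr)\Bigr).
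\end{equation}
Suppose $0\preceq B_i\preceq RI$ with $R>0$, and let $q_+$ and $q_-$ be
the largest and smallest eigenvalues of $\E B$. Then
\begin{align*}
 \Pr\{\lambda_{\max}(B)\ge(1+\delta)q_+\}
 &\le d\Bigl(\frac{e^\delta}{(1+\delta)^{1+\delta}}\Bigr)^{q_+/(LR)}
 &&(\delta>0),\\
 \Pr\{\lambda_{\min}(B)\le(1-\delta)q_-\}
 &\le d\Bigl(\frac{e^{-\delta}}{(1-\delta)^{1-\delta}}\Bigr)^{q_-/(LR)}
 &&(0<\delta<1).
\end{align*}
If only $\|B_i\|\le R$, and $v=\|\sum_ip_iB_i^2\|>0$, then for $t>0$,
\[
 \Pr\{\lambda_{\max}(B-\E B)\ge t\}
 \le d\exp\Bigl(-\frac{t^2}{2L(v+Rt/3)}\Bigr).
\]
\end{corollary}
\begin{proof}
Put $L_0=\min\{L,r\}$. By Theorem~\ref{thm:flc}, inequality
\eqref{eq:duality} holds for the one-particle channel with $c=r/L_0$.
Take $A_i=e^{\theta L_0B_i}$, so that $c\,T^*(\log A)=\theta B$. The
inequality $\log A\preceq A-I$ and monotonicity of the trace exponential
give \eqref{eq:laplace} with $L_0$ in place of $L$. For every real $u$,
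the function $L\mapsto(e^{Lu}-1)/L$ is nondecreasing on $(0,\infty)$.
This proves \eqref{eq:laplace}.

The tails follow by the matrix Laplace transform method \cite{Tropp}.
For the Chernoff bounds take $K=0$, use
$e^{\theta LB_i}-I\preceq(e^{\theta LR}-1)B_i/R$, and choose
$\theta LR=\log(1\pm\delta)$. For the Bernstein bound take
$K=-\theta\,\E B$, use
\[
 e^{\theta LB_i}-I-\theta LB_i
 \preceq\frac{\theta^2L^2}{2(1-\theta LR/3)}B_i^2
 \qquad(0<\theta LR<3),
\]
and choose $\theta=t/[L(v+Rt/3)]$.
\end{proof}

\subsection{Nonlinear observables}
Let $P=T^*T$ be the chain that deletes to level $\ell$ and resamples from
the conditional law. If $H_\ell\le(1-\rho)H_r$ for all $F$, then
\begin{equation}\label{eq:mlsi}
 \rho\,\cH_\mu(F)\le\E_\mu\Tr[(F-PF)\log F]\qquad(F\succ0).
\end{equation}
Indeed, Jensen's inequality gives $\cH_\mu(PF)\le H_\ell$. The tangent
inequality for $\Phi$ at $F$ bounds $\cH_\mu(F)-\cH_\mu(PF)$ by the right
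side. So Theorems~\ref{thm:flc} and~\ref{thm:interaction} give complete
modified logarithmic Sobolev inequalities.

Now let $P$ be an irreducible reversible chain satisfying
\eqref{eq:mlsi} with $\rho>0$. Let $A$ be a Hermitian function with
$\frac12\sum_{x'}P(x,x')(A(x)-A(x'))^2\preceq V$ for all $x$. By
\cite[Theorem 1.4]{Ercan}, for every real $\theta$,
\begin{equation}\label{eq:herbst}
 \E\Tr e^{\theta(A-\E A)}\le\Tr e^{\theta^2V/\rho}.
\end{equation}

\begin{corollary}[Interacting laws and Ising models]\label{cor:nonlinear}
In the setting of Theorem~\ref{thm:interaction}, the one-particle
replacement chain satisfies \eqref{eq:mlsi} with $\rho=(1-\beta)/r$.
Suppose that a $d\times d$ Hermitian function $A$ changes by at most
$a>0$ in operator norm under each replacement. Then, for $t>0$,
\[
 \Pr\{\lambda_{\max}(A-\E A)\ge t\}
 \le d\exp\Bigl(-\frac{(1-\beta)t^2}{2ra^2}\Bigr).
\]
Both conclusions hold, with $r=N$, for Glauber dynamics on the Ising law
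\[
 \mu(\sigma)\propto\exp\bigl(\tfrac12\langle\sigma,J_0\sigma\rangle
   +\langle h,\sigma\rangle\bigr),\qquad\sigma\in\{\pm1\}^N,
\]
whenever $\beta=\lambda_{\max}(J_0)-\lambda_{\min}(J_0)<1$.
\end{corollary}
\begin{proof}
Take $\ell=r-1$ in Theorem~\ref{thm:interaction}. The chain is
irreducible because a Lorentzian support is connected by exchanges.
Apply \eqref{eq:herbst} with $V=a^2I/2$, followed by Markov's inequality
at $\theta=\rho t/a^2$.

For the Ising law, adding a multiple of the identity to $J_0$ does not
change $\mu$. We may therefore assume $J_0\succeq0$ and $\|J_0\|=\beta$.
Give each site two labels and write $\sigma=x^+-x^-$. The base polynomial
$\prod_v(z_{v,+}+z_{v,-})$ is Lorentzian and equals its complement, and
$h$ is a field. The interaction matrix
\[
 J=\begin{pmatrix}J_0&-J_0\\-J_0&J_0\end{pmatrix}\succeq0
\]
has $\|J\|/2=\beta$. One-particle replacement is then Glauber dynamics.
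\end{proof}

\end{document}
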